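\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\occ}{\mathit{occ}}

\title{A Simpler Self-Index based on LZ77}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Genome databases, software repositories and wikis hold very repetitive texts, on which LZ77 compression excels. Kreft and Navarro showed that a text of length $n$, parsed into $n'$ phrases, can be replaced by an index of $2n'\log n+n'\log n'+n'\log D+O(n'\log\sigma)+o(n)$ bits that locates a pattern of length $m$ in time $O(m^2H+m\log n'+\occ\cdot D\log n')$. Here $\sigma$ is the alphabet size, and $H$ and $D$ measure the nesting of the parsing.

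We give a simpler proof of this theorem. Its lower-order terms already pay for any array of $n'$ nonnegative integers that add up to $O(n\log n)$. We arrange the search so that its numbers, apart from text symbols and three permutations, fall into such arrays. Succinct trees, recomputed skips, source depths and range-minimum structures all become unnecessary, and $D$ leaves both bounds. The only result the proof takes for granted is constant-time rank on compressed bitmaps.
\end{abstract}

\section{Introduction}

Many large text collections consist of near-copies of a few documents. LZ77 \cite{ZL77} takes advantage of this by cutting the text into \emph{phrases} and replacing each of them, up to its last symbol, by a pointer to an earlier occurrence. A \emph{self-index} must do more: within compressed space, it has to reproduce any part of the text and find all the occurrences of a pattern.

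The first self-index based on LZ77 is due to Kreft and Navarro \cite{Kre10,KN11}. The main result of Kreft's thesis \cite[Chapter 5]{Kre10} is a structure of
\begin{equation}\label{eq:kn}
2n'\log n+n'\log n'+n'\log D+O(n'\log\sigma)+o(n)
\end{equation}
bits that locates the $\occ$ occurrences of a pattern of length $m$ in time $O(m^2H+m\log n'+\occ\cdot D\log n')$. Here $H$ is the height of the parsing and $D\ge1$ bounds the nesting depth of its sources. The structure extracts $\ell$ symbols in time $O(\ell H)$, or $O(\ell+H)$ on the variant of the parsing called LZ-End.

Much of the work in that proof goes into the leading constant of (\ref{eq:kn}). The tries are encoded as succinct labeled trees. Their skips are left out and recomputed from the compressed text during each search. Nested sources are classified by depth and traversed with a special query on a second wavelet tree. We show that none of this is needed.

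\subsection{Contributions}

Let
\[
\Lambda=n'\log\log n+\frac{n\log\log n}{\log n}.
\]
The original index already has redundancy of this order, in its range structure and its bitmaps. We prove the following.

\begin{theorem}\label{thm:main}
Let $T[1,n]$ be a text over an alphabet of size $\sigma$, with an LZ77 or LZ-End parsing of $n'$ phrases and height $H$. There is a deterministic self-index for $T$ of
\[
3n'\log n'+O(n'\log\sigma+\Lambda)\;=\;3n'\log n'+O(n'\log\sigma)+o(n)
\]
bits with the following worst-case times.
\begin{itemize}
\item It extracts $\ell$ consecutive symbols in time $O(E(\ell))$, where $E(\ell)=\ell H$ for LZ77 and $E(\ell)=\ell+H$ for LZ-End.
\item It decides whether $P[1,m]$ occurs in time $O(mE(m)+m\log n')$.
\item It locates the $\occ$ occurrences of $P$ in time $O(mE(m)+(m+\occ)\log n')$.
\end{itemize}
\end{theorem}

As $n'\le n$ and $E(m)=O(mH)$, this implies the result quoted above. On LZ-End it also gives the time $O(m^2+mH+(m+\occ)\log n')$, whose first two terms the thesis reaches only with extra space for the skips.

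Writing $\log n'$ for $\log n$ is not a real saving, since $n'\log(n/n')=O(\Lambda)$. That inequality is in fact our starting point. It means that any array of $n'$ numbers of total $O(n\log n)$ is free. We may therefore use ordinary search trees with explicit fields, provided that the fields are small on average. To make them small, we limit the text indexed around each phrase end to a window, and choose the windows to have total length $O(n\log n)$.

\subsection{Outline}

Section~\ref{sec:basic} gives the definitions, the basic structures and the related work. Section~\ref{sec:index} describes the index and proves Theorem~\ref{thm:main}. Section~\ref{sec:concl} concludes.

\section{Basic Concepts}\label{sec:basic}

We use a RAM with words of $\Theta(\log n)$ bits and the alphabet $[1,\sigma]$, where $2\le\sigma\le n$. Logarithms are binary, and $S^{rev}$ is the string $S$ read backwards.

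\subsection{Lempel-Ziv Parsings}

\begin{definition}
A \emph{parsing} of $T$ is given by \emph{phrase ends} $0=e_0<e_1<\dots<e_{n'}=n$. Phrase $j$ consists of a \emph{copied part} $T[e_{j-1}+1,e_j-1]$, possibly empty, and a \emph{trailing character} $T[e_j]$. The copied part has a designated occurrence inside $T[1,e_{j-1}]$, its \emph{source}. Going from left to right, \emph{LZ77} makes each copied part as long as possible. \emph{LZ-End} \cite{KN10} does the same, but requires nonempty sources to finish at phrase ends.
\end{definition}

\begin{definition}
Let $C[p]=1$ if $p$ is a phrase end, and $C[p]=C[q]+1$ if position $p$ is copied from position $q$. The \emph{height} of the parsing is $H=\max_p C[p]$.
\end{definition}

Since $e_j\le2e_{j-1}+1$, we have $n'\ge\log n$. In both parsings all the phrases but the last are distinct, because a repeated phrase could have been copied whole.

\begin{lemma}\label{lem:lambda}
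It holds $\Lambda=O(n'\log\sigma)+o(n)$.
\end{lemma}
\begin{proof}
This is immediate if $\sigma\ge\log n$. Otherwise, note that $O(\sqrt n)$ phrases have length at most $\frac12\log_\sigma n$, as they are distinct, and at most $2n/\log_\sigma n$ phrases are longer. Hence $n'=O(n\log\log n/\log n)$ and $\Lambda=o(n)$.
\end{proof}

\subsection{Light Arrays}

\begin{definition}
An array of $n'$ nonnegative integers is \emph{light} if their sum is $O(n\log n)$.
\end{definition}

\begin{lemma}\label{lem:light}
A light array of sum $N$ can be stored in $n'\log(1+N/n')+O(n'\log\log n)=O(\Lambda)$ bits, with constant-time access to its entries and prefix sums.
\end{lemma}
\begin{proof}
Cut the array into blocks of $t=\lceil\log n\rceil$ entries. In a block of sum $s$, write each prefix sum of the block in $\lceil\log(1+s)\rceil$ bits. A header per block gives this width, the address of the block and the sum of the preceding blocks. The headers take $O(n')$ bits. An entry is the difference of two prefix sums.

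Averaged over the entries, $s$ is at most $tN/n'$. By concavity, the blocks take at most $n'\log(1+tN/n')+n'$ bits, which gives the first bound. For the second, use $\log(1+x)\le2x$ to get
\[
n'\log\Big(1+\frac{N}{n'}\Big)\le O(n'\log\log n)+n'\log\Big(1+\frac{n}{n'\log n}\Big)\le O(n'\log\log n)+\frac{2n}{\log n}.\qedhere
\]
\end{proof}

\subsection{Bitmaps, Range Search and Permutations}

We use one external result \cite{RRR02}. A bitmap of length $u$ with $k$ ones can be stored in $\log\binom uk+O(u\log\log u/\log u)$ bits so that any bit, and the number of ones in any prefix (\emph{rank}), are obtained in constant time. The three lemmas below are standard, and we include their proofs for completeness.

\begin{lemma}\label{lem:prune}
Take a binary tree of height $O(\log n')$ in which some leaves are \emph{good}. Suppose that in constant time we can move to a child and tell whether it has a good leaf below. Then we can list the good leaves within a given range of leaves, so that $O((k+1)\log n')$ time has been spent when the $k$-th is listed, or when the list ends with $k$ items.
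\end{lemma}
\begin{proof}
Traverse the tree depth-first, entering only the nodes that meet the range and have a good leaf. An entered node is either an ancestor of an endpoint of the range, or lies inside the range and is an ancestor of the next leaf listed.
\end{proof}

\begin{lemma}[Wavelet tree \cite{GGV03,MN07}]\label{lem:grid}
An $n'\times n'$ grid with one point per row and per column can be stored in $n'\log n'+O(n'\log\log n)$ bits, so that the rows of the points in a rectangle are listed within the time of Lemma~\ref{lem:prune}.
\end{lemma}
\begin{proof}
Build a balanced tree over the rows. Each internal node takes its points in column order and records with one bit the child to which each belongs. The node of rows $[u,v]$ has $v-u+1$ points, so its bits fit in positions $[u,v]$ of its level. All the levels form one bitmap of length $n'\lceil\log n'\rceil$. The points of a node that lie in the query columns form an interval, and rank maps it to the intervals of the children. Apply Lemma~\ref{lem:prune}, calling a row good if its point is in the query columns.
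\end{proof}

\begin{lemma}[\cite{MRRR03}]\label{lem:perm}
A permutation $\pi$ of $[1,n']$ can be stored in $n'\log n'+O(n')$ bits so that $\pi(j)$ takes constant time and $\pi^{-1}(k)$ takes time $O(\log n')$.
\end{lemma}
\begin{proof}
Store $\pi$ as an array, and let $t=\lceil\log n'\rceil$. Mark every $t$-th element along each cycle longer than $t$. For each of the $O(n'/t)$ marks store the previous mark of its cycle, to be found by rank on a bitmap of the marks. To invert, follow $\pi$ from $k$, jumping back at the first mark met, until reaching the element whose image is $k$. This takes $O(t)$ steps.
\end{proof}

\subsection{Previous Self-Indexes}

K\"arkk\"ainen and Ukkonen \cite{KU96} introduced the scheme that LZ indexes follow, ours included. The occurrences that contain a phrase end are found by two prefix searches and a range query, and the others by following the copies. Kreft and Navarro made the scheme work without the text. We keep their three permutations, their extraction algorithm \cite{KN10}, and their idea of checking just one candidate per range query.

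The dependence on $D$ is known to be avoidable; see the journal version \cite{KN13} and the use of range-maximum queries in \cite{GGKNP12,FGHP14}. The shortest account of the index that we know is that of Gagie et al.\ \cite[Section 2]{GGKNP12}. It uses Patricia trees and a range-minimum structure, and states the space as $O(n'\log n)+o(n)$ bits, without the constant of (\ref{eq:kn}). Faster indexes \cite{GGKNP12,BEGV18} use more space and more machinery.

Our components also have precedents. The block coding of Lemma~\ref{lem:light} is folklore. The thesis observes in its implementation that skips tend to be small, and LZ78 indexes store them in few bits \cite{ANS12}. Our windows are essentially the contexts that the index of Claude and Navarro \cite{CN09} would use on a balanced grammar over the phrases. Our search tree is the median-split ternary tree of Bentley and Sedgewick \cite{BS97}, searched blindly as in Patricia \cite{Mor68}. It solves the \emph{weak prefix search} problem of Belazzougui et al.\ \cite{BBPV10}, whose solution by hashing also has space governed by the average string length. Our contribution is to combine these so that one averaging lemma accounts for the auxiliary space.

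\section{An LZ77-Based Self-Index}\label{sec:index}

An occurrence of $P[1,m]$ is \emph{primary} if it contains a phrase end, and \emph{secondary} otherwise. We first explain how the text is stored, and then how each kind of occurrence is found.

\subsection{Encoding and Extraction}\label{sec:extract}

Let $[a_1,b_1],\dots,[a_{n'},b_{n'}]$ be the sources sorted by starting position, with the empty ones written as $[1,0]$, and let $a_0=0$. We store:
\begin{itemize}
\item the trailing characters;
\item the light arrays of the values $e_j-e_{j-1}$, $a_k-a_{k-1}$ and $b_k-a_k+1$;
\item the permutation $\pi$ that maps each phrase to the number of its source;
\item a bitmap $B[1,n]$ of the phrase ends, which takes $n'\log(n/n')+O(\Lambda)=O(\Lambda)$ bits.
\end{itemize}
In constant time we obtain $e_j$, $a_k$, $b_k$, the phrase that contains a given position, and the distance $\delta_j=e_{j-1}+1-a_{\pi(j)}$ from phrase $j$ to its source.

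Procedure $\mathrm{Extract}(l,r)$ outputs $T[l,r]$. It does nothing if $l>r$. Otherwise let $j$ be the phrase that contains $r$.
\begin{description}
\item[Literal call, $r=e_j$.] Run $\mathrm{Extract}(l,r-1)$ and output the trailing character of phrase $j$.
\item[Copy call, $r<e_j$.] Let $u=\max(l,e_{j-1}+1)$. Run $\mathrm{Extract}(l,u-1)$ and then $\mathrm{Extract}(u-\delta_j,r-\delta_j)$.
\end{description}

\begin{lemma}\label{lem:extract}
Extracting $\ell$ symbols takes time $O(E(\ell))$.
\end{lemma}
\begin{proof}
There are exactly $\ell$ literal calls. Link each copy call to its second subcall. This groups the copy calls into chains, each leading to a different literal call. A chain has fewer than $H$ copy calls, since $C[r]$ decreases along it. Thus the time is $O(\ell H)$.

The first subcall of a copy call is empty or literal. So a chain starts either at the initial call or just below a literal call. In the latter case $r=e_j-1$ is the last position of a copied part. On LZ-End, $r-\delta_j$ is then a phrase end and the chain has one copy call. The time becomes $O(\ell+H)$.
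\end{proof}

\subsection{Primary Occurrences}

\subsubsection{Windows}

\begin{definition}
For $1\le j\le n'$, let $h=h(j)$ be the largest power of two that divides $j$. Taking $e_k=n+1$ for $k>n'$, the \emph{window} of $j$ is $W_j=[e_{j-h}+1,\,e_{j+h}-1]$. Its \emph{left} and \emph{right contexts} are
\[
L_j=T[e_{j-h}+1,\,e_j]^{rev}\qquad\text{and}\qquad R_j=T[e_j,\,e_{j+h}-1].
\]
\end{definition}

\begin{lemma}\label{lem:windows}
The windows have total length at most $n(1+\log n')$. For each interval $I\subseteq[1,n]$ that contains a phrase end, exactly one $j$ satisfies $e_j\in I\subseteq W_j$.
\end{lemma}
\begin{proof}
Windows with the same $h$ are disjoint, and $h$ takes at most $1+\log n'$ values.

Among the $j$ with $e_j\in I$, choose one with the largest $h=h(j)$. As $j-h$ and $j+h$ are multiples of $2h$, neither $e_{j-h}$ nor $e_{j+h}$ is in $I$. Hence $I\subseteq W_j$. Finally, every phrase end $e_k\ne e_j$ in $W_j$ has $h(k)<h(j)$, so two different phrase ends cannot each lie in the window of the other. This gives uniqueness.
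\end{proof}

Call $(i,j)$ a \emph{match} if $P[1,i]^{rev}$ is a prefix of $L_j$ and $P[i,m]$ is a prefix of $R_j$, where $1\le i\le m$. Equivalently, $P$ occurs at position $e_j-i+1$ and this occurrence lies inside $W_j$. By Lemma~\ref{lem:windows}, matches correspond one-to-one to primary occurrences.

\begin{example}
The running example of \cite{Kre10} is parsed as \texttt{a|l|ab|ar|\_|a\_|la\_|alabard|a\$}. We have $W_2=[1,5]$, $L_2=\texttt{la}$, $R_2=\texttt{laba}$ and $W_3=[3,5]$. The occurrence of \texttt{lab} at $[2,4]$ contains both $e_2$ and $e_3$, but it does not fit in $W_3$. Its only match is $(1,2)$.
\end{example}

\subsubsection{Left and Right Parts of the Pattern}

The same structure serves for both sets of contexts.

\begin{lemma}\label{lem:search}
Let $S_1\le\dots\le S_{n'}$ be lexicographically sorted strings of total length $O(n\log n)$. There is a structure of $O(n'\log\sigma+\Lambda)$ bits that, given $Q$, returns a range of indices in time $O(|Q|+\log n')$ without accessing the strings. If some $S_k$ has prefix $Q$, the range consists exactly of the strings with that prefix.
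\end{lemma}
\begin{proof}
\emph{The tree.} Regard the strings as padded with zeros. Each node is a range of strings, and the root is $[1,n']$. A node whose $s$ strings are all equal is a leaf. Otherwise, let $d$ be the first position at which they do not all agree, and let $c$ be the symbol of the middle string at that position. The range splits into the $\alpha$ strings whose $d$-th symbol is smaller than $c$, those where it equals $c$, and the $\beta$ strings where it is larger. The nonempty parts are the children. There are at least two of them, and $\alpha,\beta\le s/2$.

\emph{The search.} Start at the root. While the node is internal and $d\le|Q|$, compare $Q[d]$ with $c$ and move to the corresponding part. Return the range at which this stops, which is empty if the chosen part was empty.

No string with prefix $Q$ is ever discarded, and the strings of the final range agree on their first $|Q|$ positions. So the answer is exact whenever such a string exists. A move to an outer part at least halves the range. Along the path $d$ never decreases, and it increases at each move to an internal middle child. Thus there are $O(|Q|+\log n')$ moves.

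\emph{The space.} We keep the records $(d,c,\alpha,\beta)$ in four arrays of $n'$ cells, with zeros in the unused cells. A node of $s$ strings owns $s-1$ consecutive cells. An internal node puts its record in the first and hands out the others to its children from left to right. They suffice because it has at least two children. Hence the range and first cell of a child are computed in constant time, and a leaf is recognized by $s=1$ or $d=0$.

The array $c$ takes $O(n'\log\sigma)$ bits, and the other three are light. Indeed, each string enters an outer part at most $\log n'$ times, so $\sum(\alpha+\beta)\le n'\log n'$. Also, each internal node sends some adjacent pair $S_k,S_{k+1}$ to different children, and then $d\le|S_{k+1}|$. No pair is separated twice, so $\sum d\le\sum_k|S_k|$.
\end{proof}

\subsubsection{Connecting Both Parts}\label{sec:connect}

Sort the left contexts and the right contexts, breaking ties arbitrarily. By Lemma~\ref{lem:windows}, we can apply Lemma~\ref{lem:search} to both lists. Each $j$ defines a grid point, whose row is the rank of $L_j$ and whose column is the rank of $R_j$. We store the grid with Lemma~\ref{lem:grid}, and a plain array $id$ that gives the $j$ of each row. For each $i=1,\dots,m$ we proceed as follows.
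\begin{enumerate}
\item Search for $P[1,i]^{rev}$ among the left contexts and for $P[i,m]$ among the right contexts. The two ranges define a rectangle.
\item Take the first point of the rectangle, if any, and obtain its $j$. Test whether $(i,j)$ is a match, by checking that $[e_j-i+1,\,e_j-i+m]$ lies in $W_j$ and then extracting it.
\item If the test succeeds, report position $e_j-i+1$ for every point $j$ of the rectangle.
\end{enumerate}
If this $i$ has some match, then both ranges are exact. The points of the rectangle are then precisely its matches, and the test succeeds. If it has none, nothing is reported. So each primary occurrence is reported once. The time is $O(E(m)+\log n')$ for each $i$, plus $O(\log n')$ per occurrence.

\subsection{Secondary Occurrences}\label{sec:secondary}

A secondary occurrence lies in the copied part of exactly one phrase $j$. It is thus the copy of an occurrence $\delta_j$ positions earlier, inside the source of $j$. Therefore, whenever we report an occurrence $[p,p+m-1]$, we list the sources $k$ with
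\[
a_k\le p\qquad\text{and}\qquad b_k\ge p+m-1.
\]
For each of them we report position $p+\delta_j$, where $j=\pi^{-1}(k)$, and continue recursively from there. By induction on the position, every secondary occurrence is reported exactly once.

The sources with $a_k\le p$ form a prefix of the sorted list, which we find by binary search. To select those that reach far enough we use a textbook interval tree \cite{CLRS09}. Split $[1,n']$ recursively into halves. For each internal node $[u,v]$, find the $k\in[u,v]$ with the largest $b_k$, and store $k-u$ in cell $\lfloor(u+v)/2\rfloor$ of an array. Different nodes use different cells. Each level contributes at most $n'$ to the sum, so the array is light.

We can now tell in constant time whether a node holds a source with $b_k\ge p+m-1$. By Lemmas~\ref{lem:prune} and~\ref{lem:perm}, an occurrence with $f$ direct copies is processed in time $O((f+1)\log n')$. The total is $O(\occ\log n')$.

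\subsection{Space and Query Time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The index consists of the following parts.
\begin{center}
\begin{tabular}{l|l}
Component & Bits\\\hline
Permutation $\pi$, grid, array $id$ & $3n'\log n'+O(n'\log\log n)$\\
Trailing characters, two arrays $c$ & $O(n'\log\sigma)$\\
Bitmap $B$, ten light arrays & $O(\Lambda)$
\end{tabular}
\end{center}
Their sum is the first space bound, and Lemma~\ref{lem:lambda} gives the second. Extraction is Lemma~\ref{lem:extract}. Sections~\ref{sec:connect} and~\ref{sec:secondary} locate all the occurrences in time $O(mE(m)+(m+\occ)\log n')$. The leftmost occurrence of $P$ is primary, so existence is decided by stopping at the first successful test.
\end{proof}

\begin{remark}
Our $o(n)$ term is $O(n(\log\log n)^2/\log n)$. The summary table of \cite{Kre10} writes it as $O(n\log\log n/\log n)$, having absorbed the $O(n'\log\log n')$ redundancy of its range structure. We keep that redundancy visible, as the first term of $\Lambda$.
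\end{remark}

\begin{remark}
The thesis also has a variant with no $o(n)$ term and times multiplied by $O(\log n')$. We can obtain it by dropping three components.
\begin{itemize}
\item Replace $B$ by binary search on the $e_j$.
\item Compute $b_k$ from the length of phrase $\pi^{-1}(k)$.
\item Replace each $d$ by two bits, telling whether the node is a leaf and whether $d$ equals that of its parent. When it does not, recompute it as the thesis does with skips. Find the first and last strings of the node through the grid and $id$, and compare them from just after the parent's $d$ (from 1 at the root), up to a mismatch or position $|Q|$. Within one search these scans cover disjoint positions.
\end{itemize}
Two arrays of sum at most $n$ remain, and the other light arrays have sum $O(n'\log n')$. By the first bound of Lemma~\ref{lem:light}, the space is $2n'\log n+n'\log n'+O(n'\log\sigma+n'\log\log n)$ bits. Extraction takes time $O(E(\ell)\log n')$, and locating takes $O(m^2H\log n'+\occ\log^2n')$.
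\end{remark}

\subsection{Construction}

Suppose that the parsing is given. The tree of Lemma~\ref{lem:search} can be built top-down by multikey quicksort with median pivots \cite{BS97}, which also sorts the contexts. Each pass over a node takes linear time, and for each of its strings it either advances one position or at least halves the range. By Lemma~\ref{lem:windows} the total time is $O(n\log n')$. The working space is $O(n')$ words, and $T$ is only read, so it may be kept in any compressed form with constant-time access.

With $O(n)$ words we can instead prepare $T$ and $T^{rev}$ in linear time for constant-time longest-common-prefix queries \cite{KS03,FH07}. We then sort the contexts by comparisons, and compute each node with one such query and two binary searches. The other components are built by sorting, by scanning, and level by level. The whole construction then takes time $O(n+n'\log n')$.

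\section{Conclusions}\label{sec:concl}

We have proved the space and time bounds of the LZ77 self-index using three permutations, light arrays and rank on bitmaps. Cutting the contexts at the windows makes the two sides of the search symmetric and lets us store every branching position. The tree searches then never read the text, and nested sources need no special treatment.

The proof also shows where the space goes. Any improvement of the leading constant within this scheme has to come from the permutations. It would be interesting to know whether one of the three can be removed while still reporting each occurrence in time $O(\log n')$.

\end{document}
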